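# The Space Complexity of Quantum Weak Coin Flipping: Pre-expectations for Memory Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum weak coin flipping is possible with arbitrarily small bias $\varepsilon$, but it has been open how many qubits this takes. The best known protocol uses $\frac72\log_2(1/\varepsilon)+O(1)$ qubits, and no lower bound was known. We show that in the standard model of unitaries and checks the answer is $(1+o(1))\log_2(1/\varepsilon)$. Each player needs memory of dimension $\Omega(\varepsilon^{-1/2})$, even with unboundedly many rounds, unlimited public classical storage and a fixed penalty for cheating. Dimension $O(\varepsilon^{-1/2}\log(1/\varepsilon))$ and one message qubit suffice. The lower bound treats a protocol as a quantum loop with rewards and applies Park induction to unbounded, infinite-valued invariants.

## 1 Introduction

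Coin flipping is a basic task of two-party cryptography. In its weak form, Alice and Bob want opposite outcomes, and a protocol has bias $\varepsilon$ if neither of them can win with probability above $\frac12+\varepsilon$ by cheating. Mochon [12] proved that quantum protocols reach every positive bias. Optimal strong coin flipping and bit commitment are built on his result [8].

Such a protocol consumes rounds and memory. The optimal number of rounds is $\exp(\Theta(\varepsilon^{-1/2}))$ [11, 13]. For memory, only upper bounds were known. Arora, Miller, Morales and Sikora [6] state the space complexity as an open question, and Qiu and Gu [13] also ask for a lower bound. Even a constant number of qubits had not been ruled out.

A protocol that reuses a small memory for arbitrarily long is a quantum loop. To certify its security exactly, we follow Gehnen, Unruh and Katoen [9] and let pre-expectations be unbounded and infinite-valued. Our summation over messages resembles their way to bound the rewards collected by a loop with an invariant. The following program of Alice shows why infinite values arise:

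$$
q:=|0\rangle;\quad \textbf{receive } s\in\{+,-\};\quad \textbf{measure } q \text{ in the basis } |\pm\rangle;\quad \text{Bob wins if the result is } s.
$$

Bob wins with probability $\frac12$. A certificate for this must dominate both $|+\rangle\langle+|$ and $|-\rangle\langle-|$, and every bounded such $X$ has $\langle0|X|0\rangle>\frac12$. The expectation $\frac12|0\rangle\langle0|+\infty|1\rangle\langle1|$ is exact.

We obtain the following results:

- Every protocol, possibly with unboundedly many rounds, has invariants that certify its cheating probabilities exactly (Theorem 3.5).
- If one of the players has memory of dimension $d$, then $\varepsilon\ge 1/(280(2d+3)^2)$ (Theorem 4.5). Bias zero is impossible for almost surely terminating protocols, even with unbounded memory (Corollary 4.6).
- Memory of dimension $O(\varepsilon^{-1/2}\log(1/\varepsilon))$, one message qubit and $\exp(O(\varepsilon^{-1/2}))$ rounds suffice (Theorem 5.5). Hence the optimal number of qubits $S(\varepsilon)$ satisfies
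$$\log_2\tfrac1\varepsilon-13\;\le\; S(\varepsilon)\;\le\;\log_2\tfrac1\varepsilon+2\log_2\log_2\tfrac1\varepsilon+O(1).$$
- With any fixed penalty for cheating, constant space still cannot give vanishing bias (Corollary 6.1). This rules out a possibility raised in [6].

The lower bound covers the standard model of [1, 11, 12] and its extension by arbitrary measurements with announced outcomes. Anything an honest player keeps secret counts as memory. Players who may secretly discard registers free of charge are not covered.

### Challenges

A bound on rounds says nothing about memory, since Mochon's protocols with bias tending to $\frac16$ run arbitrarily long on two qutrits and a qubit [12]. Compactness does not help for the same reason. We need an estimate for a single message that can be summed over any number of messages without loss.

The upper bound has a different obstacle. The construction involves exponentially large weights, so cutting it off where it becomes negligible leaves $\Theta(1/\varepsilon)$ memory states. Almost all of these have to be removed without destroying the cancellations between the weights.

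### Related Work

Lo and Chau [10] excluded bias zero for finitely many rounds, and Ambainis [2] gave the first quantitative bound on rounds. Dual certificates and point games are due to Kitaev, see [3, 12]. Aharonov et al. [1] simplified Mochon's proof and obtained $O(\log(1/\varepsilon))$ qubits. Explicit unitaries are constructed in [7].

Miller [11] showed that small bias forces the rational functions attached to a point game to be sharply concentrated. He deduced that their coefficients are large, which bounds the number of rounds. Proposition 4.3 is a version of his concentration phenomenon, and our potential combines the same kind of test functions as his profiles. Our step beyond it is to bound the *number of poles* and to tie this number to the memory of one player.

Qiu and Gu [13] matched Miller's bound with $\frac72\log_2(1/\varepsilon)+O(1)$ qubits, the best previous space bound. Like them, we use a fourth-power Chebyshev–Jackson profile, reciprocal coordinates and a logarithmic grid. We save space by an exact rational kernel, by interpolating the two ends of the grid, and by a compilation with one message qubit based on a theorem of Ameur [4, 5]. Scheduling with a catalyst is taken from [12, 1].

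Infinite-valued expectations with rewards and Park induction were developed in [9] for the expected runtime of a single program. Adversaries and memory are not considered there.

### Outline

Section 2 fixes notation and Section 3 introduces protocols and invariants. Section 4 proves the lower bound and Section 5 the upper bound. Section 6 treats two variants of the task, and Section 7 concludes.

## 2 Preliminaries

### 2.1 Expectations

We use the expectations of [9] on direct sums of finite-dimensional spaces, one for each classical transcript. It is therefore enough to describe one summand.

An *expectation* $X$ is a subspace $\mathfrak D(X)$ together with a positive semidefinite operator on it. Its *form* is $X[\psi]=\langle\psi|X|\psi\rangle$ for $\psi\in\mathfrak D(X)$, and $X[\psi]=\infty$ otherwise. It is *finite* if $\mathfrak D(X)$ is the whole space.

Sums and the order $\sqsubseteq$ are defined pointwise on forms, and $(K^\dagger XK)[\psi]=X[K\psi]$. If $\psi$ has reduced state $\omega$, then $(X\otimes I)[\psi]$ equals $\operatorname{tr}(X\omega)$ when $\omega$ is supported in $\mathfrak D(X)$, and $\infty$ otherwise. Tensoring with $I$ preserves the order.

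For $\lambda>0$ let $f_\lambda(x)=x/(\lambda+x)$.

**Lemma 2.1.** *Let $X,X'$ be finite and let $V$ be an isometry with $V^\dagger X'V\sqsubseteq X$. Then $f_\lambda(X')[V\psi]\le f_\lambda(X)[\psi]$.*

*Proof.* Diagonalizing gives $f_\lambda(X)[\psi]=\min_\phi\big(\|\psi-\phi\|^2+X[\phi]/\lambda\big)$. Insert $V\phi$ in the same formula for $X'$. ∎

### 2.2 Valid Moves

We write $[x]$ and $[x,y]$ for unit point masses. A finitely supported $g:[0,\infty)\to\mathbb R$ is *valid* if

$$\sum_x g(x)=0\qquad\text{and}\qquad\sum_x g(x)f_\lambda(x)\ge0\quad\text{for all }\lambda>0 .$$

Letting $\lambda\to\infty$ shows that also $\sum_x x\,g(x)\ge0$. For weights $w_i\ge0$ with sum $w$, monotonicity and Jensen's inequality make the following moves valid:

- a *raise* $[x']-[x]$ with $x'\ge x$;
- a *merge* $w[x']-\sum_iw_i[x_i]$ with $wx'\ge\sum_iw_ix_i$;
- a *split* $\sum_iw_i[x_i]-w[1]$ with $\sum_iw_i/x_i\le w$.

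The *rows* of a function $h(x,y)$ are the functions $h(\cdot,y)$, and its *columns* are the rows of the transpose $h^{\mathsf T}$. We use the finite-dimensional case of Ameur's theorem.

**Theorem 2.2** ([4], see [5, Section 2.3]). *Let $X$ be a positive definite matrix and $a,b$ vectors with $f_\lambda(X)[b]\le f_\lambda(X)[a]$ for all $\lambda>0$. Then there is a matrix $C$ with $Ca=b$, $C^\dagger C\sqsubseteq I$ and $C^\dagger XC\sqsubseteq X$.*

## 3 Protocols and Invariants

We first define protocols that may run for unboundedly long and then characterize their security by invariants. The deferred proof is in Appendix A.

### 3.1 Protocols

**Definition 3.1.** A *protocol* is a finitely branching, possibly infinite tree with root $o$, whose nodes represent public transcripts. Inner nodes of even depth belong to Alice and those of odd depth to Bob.

- Each node $v$ carries finite-dimensional spaces $\mathcal A_v,\mathcal M_v,\mathcal B_v$ for Alice's memory, the message and Bob's memory. At the root all three are $\mathbb C$.
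- If $v$ belongs to Alice, each child $w$ has $\mathcal B_w=\mathcal B_v$ and an operator $K_w:\mathcal A_v\otimes\mathcal M_v\to\mathcal A_w\otimes\mathcal M_w$, with $\sum_wK_w^\dagger K_w=I$. Alice performs this measurement, announces $w$ and sends $\mathcal M_w$. Bob's nodes are symmetric.
- Each leaf $v$ has a payoff $x_v\in[0,1]$ for Bob and $y_v\in[0,1]$ for Alice.

Let $d_A,d_M,d_B$ be the suprema of the three dimensions over all nodes. The *space* of the protocol is $\log_2(d_Ad_Md_B)$.

Sums over $w$ always range over the children of $v$. The unnormalized honest states are $\psi_o=1$ and $\psi_w=K_w\psi_v$.

A cheating Bob may use any private register and any operations at his nodes. We write $P_B^*$ for the supremum of his expected payoff against honest Alice, where infinite runs pay $0$. The value $P_A^*$ is defined symmetrically.

**Definition 3.2.** A protocol is *correct* if it terminates almost surely, that is $\sum_{v\text{ leaf}}\|\psi_v\|^2=1$, and if $x_v+y_v=1$ at every leaf with $\psi_v\ne0$. We then write $\mathrm{Var}$ for the variance of the honest payoff.

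It is a *weak coin flipping protocol* if honest runs yield the payoffs $(1,0)$ and $(0,1)$ with probability $\frac12$ each. Its *bias* is $\max(P_A^*,P_B^*)-\frac12$.

A *standard protocol* [1, 11] has finitely many rounds and fixed registers, which start in a pure product state. In each round one player applies a unitary and a projective check, and aborts if the check fails. At the end each player measures his or her own register.

This is a special case of Definition 3.1 with the same space and cheating probabilities. The first two steps prepare the registers, and aborts are leaves with payoff $(0,0)$. At the other leaves, $x_v$ is read off Alice's final outcome and $y_v$ off Bob's.

### 3.2 Park Induction

The Park induction rule with rewards from [9] takes the following form on a tree.

**Lemma 3.3.** *Let $a_v,c_v\in[0,\infty]$ satisfy $a_v\ge c_v+\sum_wa_w$ at every inner node. Then*
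$$a_o\ \ge\ \sum_{v\text{ inner}}c_v+\sum_{v\text{ leaf}}a_v .$$

*Proof.* Unfold the hypothesis to depth $n$, drop the terms of the inner nodes at depth $n$, and let $n\to\infty$. ∎

**Definition 3.4.** An *invariant for Alice* is a family of expectations $X_v$ on $\mathcal A_v$ such that

- (I1) $X_v\sqsupseteq x_vI$ at leaves;
- (I2) $X_v\otimes I\sqsupseteq\sum_wK_w^\dagger(X_w\otimes I)K_w$ at Alice's nodes;
- (I3) $X_v\sqsupseteq X_w$ for every child $w$ of a node $v$ of Bob.

It is *normal* if (I1) and (I3) are equalities. Invariants $(Y_v)$ for Bob are defined symmetrically.

The right side of (I2) is the weakest pre-expectation of Alice's measurement. No bound is imposed on the $X_v$, and this makes the rule complete.

**Theorem 3.5.** *$P_B^*$ is the minimum of $X_o$ over all invariants for Alice. After appending two idle steps to every leaf, the minimum is attained by a normal invariant. If $X_o<\infty$, then $(X_v\otimes I)[\psi_v]<\infty$ for all $v$.*

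*Proof Sketch.* Soundness is Park induction. For completeness, semidefinite duality gives nearly optimal finite invariants for every finite horizon. These may diverge, but a subsequence of their resolvents converges, and the limit is an infinite-valued invariant. ∎

## 4 Memory Lower Bounds using Rewards

In this section each step of Alice earns a reward that depends on a parameter $\lambda$. Small bias forces these rewards to be narrow peaks in $\lambda$, and small memory makes narrow peaks impossible. Deferred proofs are in Appendix B.

### 4.1 Rewards

Fix a correct protocol and normal invariants with $X_o=P_B^*$ and $Y_o=P_A^*$. By Theorem 3.5, $\psi_v$ lies in the domains of both. Let $p_v(x,y)$ be the squared norm of its component with eigenvalue $x$ for $X_v$ and $y$ for $Y_v$.

**Definition 4.1.** For a node $v$ of Alice let $h_v=p_v-\sum_wp_w$. The *reward* of its row $y$ is
$$r_{v,y}(\lambda)=\sum_xh_v(x,y)f_\lambda(x).$$
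A function of $\lambda$ is *$k$-simple* if it is nonnegative on $(0,\infty)$ and equals $\sum_{i=1}^kw_if_\lambda(x_i)$ for some real $w_i$ and some $x_i\ge0$.

**Lemma 4.2.** *Every row of $h_v$ is valid. If $\dim\mathcal A_v\le d$, then $r_{v,y}$ is a finite sum of $(2d+1)$-simple functions.*

*Proof Sketch.* The state in row $y$ generates an $X_v$-invariant subspace of dimension at most $d$. We compress the invariants of the children to the image of this subspace, one eigenvalue at a time, and apply Lemma 2.1 at each stage. ∎

The bound $2d+1$ depends neither on the message size nor on the number of measurement outcomes.

### 4.2 The Total Reward

Define

$$
W_\lambda(y)=\frac{(y-1-\lambda)^2}{\lambda+y},\qquad
F_\lambda(x,y)=\frac{1+\lambda}{\lambda}+(x+y-1)-\frac{\lambda\,(x+y-1)^2}{(\lambda+x)(\lambda+y)} .
$$

Substituting $x+y-1=(\lambda+x)+(y-1-\lambda)$ and expanding gives

$$F_\lambda(x,y)=x\,f_\lambda(y)+W_\lambda(y)f_\lambda(x)+W_\lambda(0)f_\lambda(y).\tag{1}$$

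Thus $F_\lambda$ is symmetric, nonnegative and unbounded. It turns the invariants of the two players into one invariant for the honest run with rewards.

**Proposition 4.3.** *For every $\lambda>0$, with $v$ ranging over Alice's nodes,*

$$\sum_{v,y}W_\lambda(y)\,r_{v,y}(\lambda)\le P_A^*+P_B^*-1,\tag{2}$$

$$\sum_{v,y}r_{v,y}(\lambda)\ge\frac{\lambda\,\mathrm{Var}}{(1+\lambda)^3}.\tag{3}$$

*Proof.* Let $a_v=\sum_{x,y}p_v(x,y)F_\lambda(x,y)$. At a node of Alice, (1) and the validity of the rows of $h_v$ give
$$a_v-\sum_wa_w\ \ge\ c_v:=\sum_yW_\lambda(y)r_{v,y}(\lambda).$$
At a node of Bob, the symmetric argument gives this inequality with $c_v:=0$. At a leaf we have $a_v=\|\psi_v\|^2(1+\lambda)/\lambda$, and at the root $a_o\le(1+\lambda)/\lambda+P_A^*+P_B^*-1$. Lemma 3.3 and almost sure termination yield (2).

For (3), let $b_v=\sum_{x,y}p_v(x,y)f_\lambda(x)$. Then $b_v-\sum_wb_w$ equals $\sum_yr_{v,y}(\lambda)$ at Alice's nodes and $0$ at Bob's. Since $b_v\le\|\psi_v\|^2$, the sum of $b_v$ over the inner nodes of depth $n$ tends to $0$. Telescoping gives

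$$\sum_{v,y}r_{v,y}(\lambda)=f_\lambda(P_B^*)-\mathbb E f_\lambda(x),$$

where $x$ is Bob's honest payoff. Now $P_B^*\ge\mathbb Ex$, and $f_\lambda''\le-2\lambda/(1+\lambda)^3$ on $[0,1]$. Taylor expansion at $\mathbb Ex$ proves (3). ∎

### 4.3 The Lower Bound

For small bias, (2) and (3) say that row $y$ collects its reward mostly near $\lambda=y-1$. A function with few poles cannot do so.

**Lemma 4.4.** *Let $r$ be $k$-simple with $k\ge3$. For every $y\ge0$,*

$$\int_0^\infty\frac{W_\lambda(y)\,r(\lambda)}{\sqrt\lambda\,(1+\lambda)}\,d\lambda\ \ge\ \frac{3}{4(k+2)^2}\int_0^\infty\frac{\lambda^{3/2}\,r(\lambda)}{(1+\lambda)^2}\,d\lambda .$$

*Proof Sketch.* After normalization, the integrand on the right has density at most $(k+2)/2\pi$ in the variable $\ln\lambda$. It is therefore spread over a width of order at least $1/k$. ∎

**Theorem 4.5.** *Every correct protocol with $d=\min(d_A,d_B)<\infty$ satisfies*
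$$P_A^*+P_B^*-1\ \ge\ \frac{\mathrm{Var}}{35\,(2d+3)^2}.$$
*In particular, weak coin flipping with bias at most $\varepsilon$ requires $(2d+3)^2\ge1/(280\,\varepsilon)$ and space at least $\log_2(1/\varepsilon)-13$.*

*Proof.* The argument is symmetric in the players, so let $d=d_A$. Integrate (2) against $d\lambda/(\sqrt\lambda(1+\lambda))$, which has total mass $\pi$. Split each reward by Lemma 4.2, apply Lemma 4.4 to each part, and use (3). All terms are nonnegative, so sums and integrals commute. We get

$$\pi\,(P_A^*+P_B^*-1)\ \ge\ \frac{3\,\mathrm{Var}}{4(2d+3)^2}\int_0^\infty\frac{\lambda^{5/2}}{(1+\lambda)^5}\,d\lambda=\frac{3\,\mathrm{Var}}{4(2d+3)^2}\cdot\frac{5\pi}{128},$$

and $15/512>1/35$. For weak coin flipping, $\mathrm{Var}=\frac14$ and $P_A^*+P_B^*-1\le2\varepsilon$. Finally, $2d+3\le5d$ gives $d_Ad_B\ge1/(7000\,\varepsilon)$. ∎

Because the invariants are exact, we can also treat memory that grows without bound during the run.

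**Corollary 4.6.** *Every correct protocol with $\mathrm{Var}>0$ has $P_A^*+P_B^*>1$.*

*Proof.* Otherwise all terms in (2) vanish for all $\lambda$. For fixed $y$, the weight $W_\lambda(y)$ has at most one zero. By continuity every $r_{v,y}$ vanishes identically, which contradicts (3). ∎

## 5 A Protocol with Nearly Optimal Space

We construct a kernel, compress it to a small matrix, turn the matrix into a point game, and compile the game. Full proofs are in Appendix C. Throughout, $n\ge3$ is odd, $m=4n$ and $\sigma(\theta)=1/(1+e^{-\theta})$.

### 5.1 A Rational Kernel

Let $T_n$ be the Chebyshev polynomial, $\tau_k=\tanh(k/2m)$ and $t=\tanh(\theta/2)$. Define

$$\kappa(\theta)=\frac{(1-t^2)^{2n}}{\prod_{k=1}^m(1-\tau_k^2t^2)}\left(\frac{T_n(t)}{nt}\right)^4 .$$

**Lemma 5.1.** *The function $\kappa$ is even, $\kappa(0)=1$, and $0\le\kappa(\theta)\le(1-t^2)^n\min\{1,(nt)^{-4}\}$. Moreover,*
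$$\kappa(\theta)=\sum_{k=-m}^mc_k\,\sigma(\theta+k/m)\qquad\text{with } c_{-k}=-c_k\text{ and }\sum_k|c_k|\le2^{9m}.$$

### 5.2 A Point Game with Few Coordinates

**Proposition 5.2.** *Let $\delta=2^{-3n}$. There are a set $\Sigma\subseteq[0,1]$ of $N=O(n\log n)$ points, including $0$ and $1$, and a real matrix $H$ on $\Sigma\times\Sigma$ with entries of size $2^{O(n)}$, such that*

- (H1) $H+H^{\mathsf T}=[1,1]+\delta\sum_{b\in\Sigma}\big([0,b]+[b,0]\big)$;
- (H2) $\sum_aH(a,b)/(1+\mu a)\ge0$ *for all* $b\in\Sigma$ *and* $0\le\mu\le n^2$;
- (H3) $\frac14\le\sum_{a,b}b\,H(a,b)\le\frac14+53n^{-2}+N\delta$.

*Proof Sketch.* The $c_k$ define an antisymmetric matrix on the infinite grid $\{\sigma(j/m)\}_{j\in\mathbb Z}$. We keep $O(n\log n)$ grid points and replace each end of the grid by $m+1$ interpolation nodes. The interpolation error is small enough to absorb the factor $2^{9m}$. ∎

**Proposition 5.3.** *For all large odd $n$ there are a set $D\subseteq[0,\infty)$ of size $O(n\log n)$ and probability distributions $p_0,\dots,p_R$ on $D\times D$ such that*

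- $p_0=\frac12[1,0]+\frac12[0,1]$ *and* $p_R=[z,z]$ *with* $z\le\frac12+110n^{-2}$;
- $R=2^{O(n)}$;
- *each $p_i-p_{i-1}$ is a valid move on a single row or column.*

### 5.3 Compilation with One Message Qubit

**Proposition 5.4.** *A sequence as in Proposition 5.3 yields a standard weak coin flipping protocol with $d_A=d_B=2|D|$, $d_M=2$, $O(R)$ rounds and $P_A^*,P_B^*\le z$.*

*Proof Sketch.* To change one row, Alice only needs a qubit that indicates whether Bob's register is in that row. Theorem 2.2 provides her operation, and the coordinate operator is an invariant. ∎

**Theorem 5.5.** *For all small $\varepsilon>0$ there is a standard weak coin flipping protocol with bias at most $\varepsilon$, memories of dimension $O(\varepsilon^{-1/2}\log(1/\varepsilon))$, one message qubit and $\exp(O(\varepsilon^{-1/2}))$ rounds. Hence the least space $S(\varepsilon)$ for bias at most $\varepsilon$ satisfies*
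$$\log_2\tfrac1\varepsilon-13\ \le\ S(\varepsilon)\ \le\ \log_2\tfrac1\varepsilon+2\log_2\log_2\tfrac1\varepsilon+O(1),$$
*both for standard protocols and for those of Definition 3.1.*

*Proof.* Apply Propositions 5.3 and 5.4 with the least odd $n\ge\sqrt{110/\varepsilon}$. The lower bound is Theorem 4.5. ∎

By [11], the same protocol also has the optimal number of rounds up to the constant in the exponent.

## 6 Examples

Theorem 4.5 allows arbitrary payoffs. We apply it to two variants of the task.

### 6.1 Unbalanced Coins

Suppose that Bob wins an honest run with probability $p$, and that cheating improves neither player's chance by more than $\varepsilon$. Then $\mathrm{Var}=p(1-p)$, and so
$$\varepsilon\ge\frac{p(1-p)}{70\,(2d+3)^2}.$$

### 6.2 Penalties for Cheating

In the penalized task [3, 6], a player receives $1$ for winning, $0$ for losing and $-\Lambda$ when caught cheating. The bias is at most $\varepsilon$ if no cheater can expect more than $\frac12+\varepsilon$.

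**Corollary 6.1.** *For every penalty $\Lambda\ge0$,*
$$\varepsilon\ge\frac1{280\,(1+2\Lambda)(2d+3)^2}.$$

*Proof.* Let $L=1+2\Lambda$ and map each payoff $u$ to $(u+\Lambda)/L\in[0,1]$. The protocol becomes correct, with $\mathrm{Var}=1/(4L^2)$ and $P_A^*+P_B^*-1\le2\varepsilon/L$. Apply Theorem 4.5. ∎

*Remark.* For $\Lambda=0.01$ and eight qubits per player, the corollary gives $\varepsilon>1.3\cdot10^{-8}$. This conflicts with the biases $10^{-8}$ and $10^{-10}$ reported for these parameters in the October 2025 version of [6], which rest on numerically found point games. We have not examined those data, but there is a check that does not use our theorem. If all coordinates lie in $[0,\Gamma]$, valid moves cannot decrease the mean of $\Gamma(x+y)-xy$. Comparing the initial points $(\Lambda+1,\Lambda)$ and $(\Lambda,\Lambda+1)$ with the final point gives $\Gamma\ge1/(8\varepsilon)$. The game depicted in [6] has no coordinate above $1.02$.

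## 7 Conclusion

We determined the space complexity of quantum weak coin flipping in the standard model, including its leading constant. Infinite-valued invariants certify security exactly for any number of rounds. Park induction turns them into a bound on rewards, and the memory of a player limits how concentrated these rewards can be.

Two questions remain. Our bounds on the dimension differ by a factor $\log(1/\varepsilon)$, and we do not know which is closer to the truth. It is also open whether space can be saved by secretly discarding registers, which the definition in [13] permits. A cheater then no longer holds a purification of the honest player's memory, and the proof of Theorem 3.5 does not apply.

## A Details of Section 3 – Protocols and Invariants

**Proof of Theorem 3.5.**

*Soundness.* Fix a strategy of Bob. Let $\omega_v$ be the unnormalized state of $\mathcal A_v$ at node $v$, and let $a_v\in[0,\infty]$ be the value of $X_v$ in it. At Alice's nodes, (I2) gives $a_v\ge\sum_wa_w$. At Bob's nodes $\omega_v=\sum_w\omega_w$, so (I3) gives the same inequality. By Lemma 3.3 and (I1), Bob's expected payoff is at most $X_o$. Also $a_v\le X_o$ for all $v$, which for honest Bob is the last claim of the theorem.

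*Finite horizons.* This step is Kitaev's duality argument [3, 12]. Cut the tree at depth $n$ and give the new leaves payoff $0$. Consider the semidefinite program that maximizes $\sum_{v\text{ leaf}}x_v\operatorname{tr}\omega_v$ over positive operators with $\omega_o=1$ and

- $\operatorname{tr}_{\mathcal M}\rho_v=\omega_v$ and $\omega_w=\operatorname{tr}_{\mathcal M}(K_w\rho_vK_w^\dagger)$ at Alice's nodes, where $\rho_v$ acts on $\mathcal A_v\otimes\mathcal M_v$;
- $\sum_w\omega_w=\omega_v$ at Bob's nodes.

Bob can realize every feasible point. Indeed, Alice has one Kraus operator per announced outcome, so at each of his nodes $v$ he holds a purification of $\omega_v$. For each child choose a purification $\phi_w$ of $\rho_w$, or of $\omega_w$ if $w$ is a leaf. Then $\bigoplus_w\phi_w$ also purifies $\omega_v$. Bob reaches it by an isometry on his side and measures $w$. Hence the optimum is at most $P_B^*$.

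The dual program minimizes $X_o$ over finite families satisfying (I1)–(I3). It is strictly feasible, as $X_v=(n+2-\operatorname{depth}v)I$ shows. By strong duality, the cut tree has a finite invariant $X^{(n)}$ with $X_o^{(n)}\le P_B^*+1/n$.

*The limit.* The operators $G_v^{(n)}=(I+X_v^{(n)})^{-1}$ lie between $0$ and $I$, and there are countably many nodes. Along a subsequence, $G_v^{(n)}\to G_v$ for every $v$. Define $X_v=G_v^{-1}-I$ with domain $\operatorname{ran}G_v$. Then $X_o\le P_B^*$, and

$$\|\psi\|^2+X_v[\psi]=\sup_\chi\big(2\operatorname{Re}\langle\chi|\psi\rangle-\langle\chi|G_v|\chi\rangle\big).$$

The same formula holds for $X_v^{(n)}$ and $G_v^{(n)}$.

Fix one of the conditions (I1)–(I3). For all large $n$ it reads $Z^{(n)}\sqsupseteq V^\dagger Z'^{(n)}V$ with a fixed isometry $V$. Both sides are built by direct sums and tensoring with $I$. Their resolvents $G^{(n)},G'^{(n)}$ therefore converge to the operators $G,G'$ that define the limits $Z,Z'$.

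Let $\psi=G\phi$ be in the domain of $Z$, and put $\psi_n=G^{(n)}\phi$. For every $\chi$,

$$\langle\phi|G^{(n)}|\phi\rangle=\|\psi_n\|^2+Z^{(n)}[\psi_n]\ \ge\ 2\operatorname{Re}\langle\chi|V\psi_n\rangle-\langle\chi|G'^{(n)}|\chi\rangle .$$

The left side tends to $\|\psi\|^2+Z[\psi]$. Taking the limit and then the supremum over $\chi$ gives $Z[\psi]\ge Z'[V\psi]$. Outside the domain of $Z$ this is trivial. So $X$ is an invariant.

*Normality.* For each child $w$ of a node $v$ of Bob, increase $X_w$ to $X_v$. This preserves (I1) and (I2) at $w$. Of the two idle steps appended to a leaf $v$, one belongs to each player. Keep the expectation unchanged across Bob's step, and lower it to $x_vI$ across Alice's. ∎

## B Details of Section 4 – Memory Lower Bounds using Rewards

**Proof of Lemma 4.2.** Let $\psi\neq0$ be the component of $\psi_v$ with eigenvalue $y$ for $Y_v$. Put

$$K=\bigoplus_wK_w\otimes I,\qquad X=X_v\otimes I,\qquad X'=\bigoplus_wX_w\otimes I .$$

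Then $K$ is an isometry and $K^\dagger X'K\sqsubseteq X$. Row $y$ of $p_v$ is the spectral distribution of $X$ in $\psi$. Since $Y_w=Y_v$ and $K$ does not act on $\mathcal B_v$, row $y$ of $\sum_wp_w$ is the spectral distribution of $X'$ in $K\psi$. So row $y$ of $h_v$ sums to zero.

Let $\mathcal S$ be spanned by the components of $\psi$ in the eigenspaces of $X$. It is $X$-invariant, has dimension at most $d$, and lies in $\mathfrak D(X)$. Hence $K\mathcal S\subseteq\mathfrak D(X')$. Let $z_1,\dots,z_k$ be the finite eigenvalues of $X'$, with projections $\Pi_1,\dots,\Pi_k$, and define

$$\mathcal T_j=(\Pi_1+\dots+\Pi_j)K\mathcal S\ \oplus\ \Pi_{j+1}K\mathcal S\ \oplus\dots\oplus\ \Pi_kK\mathcal S .$$

Then $\mathcal T_1\supseteq\dots\supseteq\mathcal T_k=K\mathcal S$. Let $X_j$ be the compression of $X'$ to $\mathcal T_j$. Put $g_j(\lambda)=f_\lambda(X_j)[K\psi]$ for $j\le k$, and $g_{k+1}(\lambda)=f_\lambda(X|_{\mathcal S})[\psi]$. As $\mathcal T_1$ is $X'$-invariant,

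$$r_{v,y}=g_{k+1}-g_1=\sum_{j=1}^k(g_{j+1}-g_j).$$

Each difference is nonnegative by Lemma 2.1, applied to the inclusion $\mathcal T_{j+1}\to\mathcal T_j$ or to $K:\mathcal S\to\mathcal T_k$. This proves validity.

The summands of $\mathcal T_j$ lie in mutually orthogonal $X'$-invariant subspaces. So $X_j$ consists of one block of dimension at most $d$ and of scalar blocks $z_{j+1},\dots,z_k$. In $g_{j+1}-g_j$ the contributions of $z_{j+2},\dots,z_k$ cancel, and at most $2d+1$ terms remain. ∎

**Proof of Lemma 4.4.** Let $r=\sum_{i\le k}w_if_\lambda(x_i)$ be nonzero. As $f_\lambda(0)=0$, we may assume that all $x_i>0$. Put $\nu=k+2$ and $x_{\nu-1}=x_\nu=1$. Then

$$\tilde r(\lambda):=\frac{\lambda^2r(\lambda)}{(1+\lambda)^2}=\frac{P(\lambda)}{\prod_{j=1}^\nu(\lambda+x_j)},\qquad\deg P<\nu .$$

The polynomial $P(s^2)$ is nonnegative on $\mathbb R$, so it equals $|Q(s)|^2$ for a complex polynomial $Q$ of degree below $\nu$. With $b_j=\sqrt{x_j}$ and $g(s)=Q(s)/\prod_j(s+\mathrm ib_j)$, we have $\tilde r(s^2)=|g(s)|^2$.

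We expand $g$ in the classical Takenaka–Malmquist system

$$e_j(s)=\frac{\sqrt{b_j/\pi}}{s+\mathrm ib_j}\prod_{l<j}\frac{s-\mathrm ib_l}{s+\mathrm ib_l},\qquad j=1,\dots,\nu .$$

These functions have norm one in $L^2(\mathbb R)$. They are orthogonal, because for $l<j$ the product $e_j\overline{e_l}$ is a rational function of order $O(s^{-2})$ without poles in the upper half-plane. By counting dimensions, their span contains $g$. For $s>0$, the Cauchy–Schwarz inequality gives

$$|g(s)|^2\le\|g\|^2\sum_j\frac{b_j}{\pi(s^2+b_j^2)}\le\frac{\nu}{2\pi s}\,\|g\|^2 .$$

Here $\|g\|^2=\int_0^\infty\tilde r(\lambda)\lambda^{-1/2}d\lambda$ is the integral on the right side of the lemma. Let $\mathbb P$ be the probability measure $\tilde r(\lambda)\lambda^{-1/2}d\lambda/\|g\|^2$. In the variable $\theta=\ln\lambda$, its density is $s|g(s)|^2/\|g\|^2\le\nu/2\pi$, where $s=\sqrt\lambda$.

Put $u=y-1$. Let $U(\lambda)=1$ if $u\le0$, and otherwise let
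$$U(\lambda)=\Big(\frac{\lambda-u}{\lambda+u}\Big)^2=\tanh^2\frac{\theta-\ln u}{2}.$$
In both cases $W_\lambda(y)\ge U(\lambda)\lambda^2/(1+\lambda)$. For $u\le0$ this is immediate. For $u>0$ it follows from $W_\lambda(y)=U(\lambda)(\lambda+u)^2/(1+\lambda+u)$, since $a^2/(1+a)$ increases with $a$.

It remains to show $\mathbb E_{\mathbb P}U\ge3/(4\nu^2)$ for $u>0$. Among densities bounded by $\nu/2\pi$, this mean is smallest for the uniform density on $|\theta-\ln u|\le\pi/\nu$. We have $\nu\ge5$, and $\tanh a\ge0.96\,a$ on $[0,\pi/10]$. Hence

$$\mathbb E_{\mathbb P}U\ge\frac{0.96^2\,\pi^2}{12\,\nu^2}>\frac3{4\nu^2}.\qquad∎$$

## C Details of Section 5 – A Protocol with Nearly Optimal Space

**Proof of Lemma 5.1.** For odd $n$ and $|t|\le1$ we have $|T_n(t)|=|\sin(n\arcsin t)|\le\min\{1,n|t|\}$. In particular, $\kappa$ is even and $\kappa(0)=1$. Bernoulli's inequality gives $1-\tau_k^2t^2\ge(1-t^2)^{\tau_k^2}$. Since $\tau_k<\frac12$, we have $\sum_k\tau_k^2\le n$, and the upper bound on $\kappa$ follows.

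As a rational function of $t^2$, the quotient $\kappa/(1-t^2)$ has a numerator of degree $4n-3<m$. So it has a partial fraction expansion $\sum_{k=1}^mc_k\tau_k/(1-\tau_k^2t^2)$. The addition formula for $\tanh$ gives

$$\sigma(\theta+k/m)-\sigma(\theta-k/m)=\frac{\tau_k(1-t^2)}{1-\tau_k^2t^2},$$

which proves the representation with $c_0=0$.

To bound $c_k$, evaluate the coefficient at $t=1/\tau_k>2$. There $|1-t^2|\le t^2$ and $|T_n(t)|\le(2t)^n$, so
$$|c_k|\le\frac{2^m}{\prod_{l\ne k}|\tau_k^2-\tau_l^2|}.$$
Since $\tanh'\ge\frac34$ on $[-\frac12,\frac12]$, we have $|\tau_k\pm\tau_l|\ge3|k\pm l|/(8m)$. Furthermore,

$$\prod_{l\ne k}|k-l|\ge\frac{(m-1)!}{2^{m-1}},\qquad\prod_{l\ne k}(k+l)\ge(m-1)!,\qquad\frac{(m-1)!}{m^{m-1}}\ge e^{-m}.$$

The denominator is therefore at least $(9/(128e^2))^m\ge2^{-7m}$. Thus $\sum_k|c_k|\le2m\,2^{8m}\le2^{9m}$. ∎

**Proof of Proposition 5.2.**

*The infinite grid.* Let $s_j=\sigma(j/m)$ for $j\in\mathbb Z$. Since $\sigma'=\sigma(1-\sigma)$ is unimodal with integral $1$ and maximum $\frac14$,

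$$\sum_js_j(1-s_j)\le2m.\tag{4}$$

Put $Z=\sum_j\kappa(j/m)\ge1$. By telescoping, $Z=\sum_{k>0}2kc_k$.

For a function $g$ on $[0,1]$ let $\|g\|=|g(1)|+\sup_{s<1}|g(s)-g(1)|/(1-s)$. For functions of finite norm define

$$\beta(g,\tilde g)=\frac1Z\sum_js_j\,\tilde g(s_j)\sum_kc_k\,s_{j+k}\,g(s_{j+k}).$$

We have $|sg(s)-g(1)|\le\|g\|(1-s)$, as well as $\sum_kc_k=0$ and $1-s_{j+k}\le e(1-s_j)$. With (4), this shows that the sum over $j$ converges absolutely and

$$|\beta(g,\tilde g)|\le2^{O(n)}\|g\|\,\|\tilde g\|.\tag{5}$$

Let $E_{i,j}=s_is_j\big(g(s_i)\tilde g(s_j)+g(s_j)\tilde g(s_i)\big)$. The terms $j\le J$ of $Z\big(\beta(g,\tilde g)+\beta(\tilde g,g)\big)$ sum to

$$\sum_{k>0}c_k\sum_{j\le J}(E_{j,j+k}-E_{j-k,j})=\sum_{k>0}c_k\sum_{j=J-k+1}^{J}E_{j,j+k}.$$

As $J\to\infty$, each $E_{j,j+k}$ on the right tends to $2g(1)\tilde g(1)$. Hence

$$\beta(g,\tilde g)+\beta(\tilde g,g)=g(1)\,\tilde g(1).\tag{6}$$

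Let $\varphi_\mu(s)=1/(1+\mu s)$ and $u=1+\mu$. Since $\sigma(\theta)\varphi_\mu(\sigma(\theta))=\sigma(\theta+\ln u)/u$, Lemma 5.1 gives

$$\beta(\varphi_\mu,\tilde g)=\frac1{Zu}\sum_j\kappa(j/m+\ln u)\,s_j\,\tilde g(s_j).\tag{7}$$

Write $s_j=(1+t_j)/2$. As $\kappa$ is even, $\beta(1,\mathrm{id})=\frac14+\frac1{4Z}\sum_j\kappa(j/m)t_j^2$. For $j\ne0$,

$$\kappa(j/m)\,t_j^2\le\frac{1-t_j^2}{n^4t_j^2}=\frac1{n^4\sinh^2(j/2m)}\le\frac{64}{n^2j^2}.$$

Summing over $j$ gives

$$\tfrac14\le\beta(1,\mathrm{id})\le\tfrac14+53n^{-2}.\tag{8}$$

*Compression.* Let $\eta=2^{-13}$, $J_0=[0,\eta n^{-2}]$ and $J_1=[1-\eta,1]$. The set $\Sigma$ consists of $m+1$ equally spaced nodes in each of these intervals, endpoints included, and of all $s_j$ strictly between the intervals. Thus $N=O(n\log n)$.

For a node $a$ in $J_0$ or $J_1$, let $\ell_a$ be its Lagrange polynomial on that interval and zero elsewhere. For the other nodes, let $\ell_a$ be the indicator of $\{a\}$. For equally spaced nodes, the $i$-th Lagrange polynomial is bounded on the interval by $\binom mi$, so $|\ell_a|\le2^m$. Markov's inequality for derivatives then gives $\|\ell_a\|\le2^{O(n)}$. Define

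$$H(a,b)=\beta(\ell_a,\ell_b)+\delta\cdot\mathbf 1_{a=0}.$$

The bound on the entries follows from (5), and (H1) follows from (6). Interpolation reproduces the functions $1$ and $\mathrm{id}$ on the grid, so (H3) follows from (8).

*Positivity.* Fix $0\le\mu\le n^2$ and let $\Delta=\varphi_\mu-\sum_a\varphi_\mu(a)\ell_a$. The sum in (H2) equals

$$\delta+\beta(\varphi_\mu,\ell_b)-\beta(\Delta,\ell_b).$$

The error $\Delta$ vanishes at the grid points between the intervals. On either interval,

$$\Delta(s)=\varphi_\mu(s)\prod_a\frac{\mu(a-s)}{1+\mu a},$$

where $a$ ranges over the nodes of that interval. Indeed, $(1+\mu s)\Delta(s)$ is a polynomial of degree at most $m+1$ that vanishes at the nodes and equals $1$ at $s=-1/\mu$.

On $J_0$, every factor has absolute value at most $\eta$. On $J_1$, the factor for $a=1$ is at most $1-s$ and the others are at most $2\eta$. So $|\Delta(s)|\le(2\eta)^m(1-s)$ on the whole grid, and (4) gives

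$$|\beta(\Delta,\ell_b)|\le2^m\cdot2^{9m}\cdot(2\eta)^m\cdot2m\le2^{-4n}.$$

If $b$ lies between the intervals, then $\beta(\varphi_\mu,\ell_b)\ge0$ by (7). Otherwise only the $s_j$ in the interval of $b$ contribute to (7). For these, $\theta=j/m+\ln u$ satisfies $e^{-|\theta|}\le4\eta$, because $1\le u\le2n^2$. Using $\kappa(\theta)\le(4e^{-|\theta|})^n$ and summing a geometric series, we get

$$|\beta(\varphi_\mu,\ell_b)|\le\frac{2^m(16\eta)^n}{1-e^{-1/4}}\le5\cdot2^{-5n}.$$

Since $2^{-4n}+5\cdot2^{-5n}\le\delta$, (H2) follows. ∎

**Proof of Proposition 5.3.**

*Coordinates.* Let $\gamma=n^{-2}$ and $w_b=\sum_aH(a,b)$. By (H2) with $\mu=0$ we have $w_b\ge0$, and by (H1) their sum is $w=\frac12+N\delta$. Define

$$\zeta=\frac1w\sum_bw_b(\gamma+b),\qquad\xi_a=\frac{\zeta}{\gamma+a},\qquad\alpha=\xi_1,\qquad\Gamma=\xi_0,\qquad z=\alpha+2\gamma .$$

For large $n$, (H3) gives $\frac13\le\alpha\le\zeta\le\frac12+108\gamma$ and $3\le\Gamma\le n^2$. Let $D=\{0,1,z\}\cup\{\xi_a:a\in\Sigma\}$. Its least positive element is $\alpha$ and its largest is $\Gamma$. Put

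$$h=\frac1{2w}\Big(\sum_{a,b}H(a,b)[\xi_a,\xi_b]-\sum_bw_b[0,\xi_b]+\sum_aw_a[\xi_a,0]-w[1,0]\Big).$$

Every row of $h$ sums to zero. Row $0$ is a split, since $\sum_aw_a/\xi_a=w$. Row $\xi_b$ is valid by (H2), since

$$f_\lambda(\xi_a)=\frac{\zeta}{\zeta+\lambda\gamma}\cdot\frac1{1+\mu a}\qquad\text{with }\mu=\frac\lambda{\zeta+\lambda\gamma}<n^2 .$$

By (H1), $h+h^{\mathsf T}=q-p_0$ for a probability distribution $q$ with $q(\alpha,\alpha)\ge1-2N\delta$.

*Scheduling.* We follow the catalyst method of [12, 1] and stay inside $D\times D$.

1. Split $[1,0]$ into $\frac14[\alpha,0]+\frac34[\Gamma,0]$. By raises, spread the weight at $(\alpha,0)$ uniformly over $(D\setminus\{0\})\times D$. Treat $[0,1]$ symmetrically. This turns $p_0$ into a distribution $g$ with $g\ge1/(8|D|^2)$ everywhere except at $(0,0)$. We apply these moves to the fraction $\vartheta=n^{-8}$ of $p_0$.

2. Let $k=\lceil8|D|^2\max|h|/\vartheta\rceil=2^{O(n)}$. Repeat $k$ times: add $(1-\vartheta)h/k$, and then add $(1-\vartheta)h^{\mathsf T}/k$. After $i$ repetitions the distribution is
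$$\vartheta g+(1-\vartheta)\big((1-\tfrac ik)p_0+\tfrac ikq\big).$$
The intermediate functions are nonnegative by the choice of $k$ and because $h(0,0)=0$.

3. For large $n$, the weight at $(\alpha,\alpha)$ is now at least $1-2\vartheta$. Leave exactly this much there and raise the rest to $(\Gamma,\Gamma)$.

4. Raise weight $n^{-4}$ from $(\alpha,\alpha)$ to $(\alpha,\Gamma)$. Row $\Gamma$ now has mean at most $\alpha+2\vartheta\Gamma n^4\le z$, so both rows can be merged to $x=z$. The resulting column has mean at most $\alpha+(n^{-4}+2\vartheta)\Gamma\le z$, so it can be merged to $(z,z)$.

Finally, we perform each move one row or column at a time. This preserves nonnegativity and multiplies the length by at most $|D|$. ∎

**Proof of Proposition 5.4.**

*Contractions.* Let $X=\sum_{x\in D}x|x\rangle\langle x|$ on $\mathbb C^D$. Suppose that $p_i-p_{i-1}$ is a valid move on row $y_0$, and put $a_x=\sqrt{p_i(x,y_0)}$ and $b_x=\sqrt{p_{i-1}(x,y_0)}$. Then $\|a\|=\|b\|$. For $\tau>0$,
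$$f_\lambda(x+\tau)=\frac{\tau+\lambda f_{\lambda+\tau}(x)}{\lambda+\tau},$$
so Theorem 2.2 applies to $X+\tau I$. Let $C$ be a cluster point of the resulting contractions as $\tau\to0$. It satisfies $Ca=b$, $C^\dagger C\sqsubseteq I$ and $C^\dagger XC\sqsubseteq X$.

*The protocol.* Each player holds a register $\mathbb C^D$ in state $|z\rangle$ and a flag qubit in state $|0\rangle$. The message qubit starts in $|0\rangle$. Write $|p\rangle=\sum_{x,y}\sqrt{p(x,y)}\,|x\rangle|y\rangle$. For $i=R,\dots,1$, the players transform $|p_i\rangle$ into $|p_{i-1}\rangle$. For a move on row $y_0$ they proceed as follows.

1. Bob flips the message qubit, controlled on his register being $|y_0\rangle$.
2. Alice applies $K=I\otimes|0\rangle\langle0|+C\otimes|1\rangle\langle1|$ to her register and the message. She does so by a unitary dilation on her flag, and aborts unless the flag is still $0$.
3. Bob repeats step 1.

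For a column the roles are exchanged, and idle rounds pass the message qubit where needed. At the end, each player checks whether his or her register is $|1\rangle$, and declares the other the winner exactly in that case.

*Correctness.* In an honest run $Ca=b$ and $\|a\|=\|b\|$, so nobody aborts and the message returns to $|0\rangle$. The final state is $(|1\rangle|0\rangle+|0\rangle|1\rangle)/\sqrt2$. The players therefore agree on a uniformly random winner.

*Security.* As long as honest Alice has not aborted, her flag is $0$ between rounds, whatever Bob does. We may therefore ignore it. Take $X_o=z$, take $X_v=X$ until her final measurement, and take Bob's payoff times $I$ after that measurement or after an abort.

Condition (I2) holds at the initialization because $X[|z\rangle]=z$. It holds for her controlled flips because they commute with $X\otimes I$. It holds in step 2 because $K^\dagger(X\otimes I)K\sqsubseteq X\otimes I$, and at the end because $|1\rangle\langle1|\sqsubseteq X$. Conditions (I1) and (I3) are immediate. Theorem 3.5 gives $P_B^*\le z$, and symmetrically $P_A^*\le z$. ∎
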